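\documentclass[preprint,pre,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{PHASE ORDERING OF \\ ANHARMONIC 2D XY SPIN WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the late-time dynamics of vortex-free two-dimensional XY systems without the harmonic approximation. The bond potential is uniformly convex, with arbitrarily strong anharmonicity. For quenches with equilibrium exponents $\eta_i,\eta_f<4$, we prove that two-time correlations equal the harmonic scaling functions times one equilibrium amplitude per spin, up to power-law corrections. The amplitudes are positive at low temperature, and at every temperature for a class of softening potentials. The exponent $\bar\lambda=(\eta_i+\eta_f)/2$ is then exact, and the two equilibrium correlation functions fix the autocorrelation with no adjustable prefactor. We also find the local magnetization that evolves from an individual initial configuration.
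\end{abstract}

\maketitle

The theory of phase ordering describes how a system loses the memory of its initial state after a sudden change of temperature \cite{Bray}. The equations of motion are non-linear, and exact results are rare. One tractable case is the two-dimensional (2D) XY model below the Kosterlitz-Thouless temperature \cite{KT}, where equilibrium correlations decay as $r^{-\eta}$ with $\eta\le1/4$. Rutenberg and Bray \cite{RB} used the energy of free spin waves to solve the quench between two such temperatures. They found a growing length $L\sim t^{1/2}$, and an autocorrelation $A(t)\sim L^{-\bar\lambda}$ with $\bar\lambda=(\eta_i+\eta_f)/2$. Later calculations of these correlations have kept the harmonic approximation \cite{BHS,BH}, and have been compared with simulations \cite{BHS,AK}. Spin waves on a lattice interact, however, and the belief that this only renormalizes constants has rested on power counting. A central limit theorem does not settle the matter. The autocorrelation is the characteristic function, at a fixed argument, of a phase difference whose variance diverges, so it is smaller than the errors that such a theorem allows.

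In this paper, we prove these results for interacting spin waves at fixed temperatures. No parameter is assumed small. We first show that a spin evolving from a given initial configuration has mean $Z(2\kappa t)^{-\eta/4}e^{i\bar\theta}$, up to corrections of higher order. Here $\bar\theta$ is the initial phase averaged over a diffusion length, $\kappa$ is the renormalized stiffness, and $Z(T)$ is an amplitude [Eq.~(\ref{ONE})]. We then obtain the two-time scaling functions [Eqs.~(\ref{AGE}) and (\ref{INIT})]. The same amplitudes occur in the equilibrium correlations $C_i(r)$ and $C_f(r)$ at the two temperatures. When they are positive, as we show in two general cases, this gives $A(t)\simeq2^{(\eta_i-\eta_f)/4}[C_i(L)C_f(L)]^{1/2}$ with an explicit $L(t)$.

We take real phases $\theta(x)$ on the square lattice, so that there are no vortices, with energy $H=\sum_{\langle xy\rangle}V(\theta(x)-\theta(y))$. The potential is even, its second derivative is Lipschitz continuous, and
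\begin{equation}
0<c_-\le V''\le c_+<\infty ,
\end{equation}
with any ratio $c_+/c_-$. With $k_B$ and the kinetic coefficient set to one, the non-conserved dynamics is
\begin{equation}
\label{DYN}
d\theta_t(x)=\sum_{y\sim x}V'\bigl(\theta_t(y)-\theta_t(x)\bigr)\,dt+\sqrt{2T}\,dB_t(x),
\end{equation}
where the $B(x)$ are independent Brownian motions. The drift is globally Lipschitz, so solutions are unique and can be differentiated with respect to the initial data and the noise. By equilibrium we mean the untilted Gibbs state of the phase differences, obtained as the limit of periodic boxes. It is stationary under (\ref{DYN}) \cite{FS}. By the Brascamp-Lieb inequality \cite{BL}, variances and exponential moments of linear combinations of phase differences are at most those of the harmonic model with stiffness $c_-$. We study $e^{iq\theta}$ for any real $q$; the spin itself has $q=1$. Until we come to the quench, $T$ is constant and the initial configuration $\theta$ is given.

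The response $K_{xy}(t,s)=\partial\theta_t(x)/\partial\theta_s(y)$ is the propagator of
\begin{equation}
\label{LIN}
\partial_tw=\nabla\cdot(J\nabla w),\qquad J=V''(\nabla\theta_t).
\end{equation}
The difference of two solutions with the same noise obeys the same equation, with $J$ an average of $V''$. For any time-dependent $J$ in $[c_-,c_+]$ the propagator is non-negative, and its rows and columns sum to one. It also satisfies the Nash estimates \cite{GOS,DD}
\begin{equation}
\label{NASH}
K_{xy}\lesssim\bar\tau^{-1}e^{-c|x-y|/\sqrt{\bar\tau}},\qquad
\sum_y|K_{xy}-K_{x'y}|\lesssim\left(|x-x'|^2/\bar\tau\right)^\beta .
\end{equation}
Here $\bar\tau=1+t-s$, the constants $c>0$ and $0<\beta\le1/4$ depend only on $c_\pm$, and $\lesssim$ hides a constant factor. By the Cauchy-Schwarz inequality, after halving $\beta$ we may insert a weight $\ln(e+|y|)$ in the sum, at the cost of a factor $\ln(e+|x|+|x'|+\bar\tau)$. Bounding the row and column sums of $\nabla K$ gives the $\ell^2$ operator bound
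\begin{equation}
\label{OP}
\|\nabla K\|\lesssim\bar\tau^{-\beta/2}.
\end{equation}
The transpose $K^T$ is a propagator of the same type. We will also use the energy inequality: if $\partial_tw=\nabla\cdot(J\nabla w+I)$ and $w$ vanishes initially, then $\|w_t\|_2^2+\int\|\nabla w\|_2^2\,ds\lesssim\int\|I\|_2^2\,ds$. Finally, the Clark-Ocone formula \cite{Nualart} expresses fluctuations through the response,
\begin{equation}
\label{CO}
\theta_t(x)-\av{\theta_t(x)}=\sqrt{2T}\int_0^t\sum_y\av{K_{xy}(t,s)\,|\,{\cal F}_s}dB_s(y),
\end{equation}
where ${\cal F}_s$ is the history up to time $s$.

We allow any initial configuration for which
\begin{equation}
N(\theta)=1+\sup_x\frac{|\theta(x)|}{\ln(e+|x|)}
\end{equation}
is finite. Let $\tau$ be a large time. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\epsilon>0$ there is an $m$ such that $\av{|X|^2}^{1/2}\lesssim\tau^\epsilon N(\theta)^m\,Y$. All times, and all distances of interest, will be bounded by fixed powers of $\tau$. The letter $\alpha$ denotes a small positive exponent, which we reduce a finite number of times.

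The solution $\theta^0_s$ that starts from $\theta=0$ has zero mean, by symmetry. By (\ref{NASH}), its martingale (\ref{CO}) has quadratic variation $\lesssim\ln(e+s)$, and therefore Gaussian tails. The difference $\theta_s-\theta^0_s$ is a propagator applied to $\theta$. A union bound over sites now shows that
\begin{equation}
\label{TAME}
N(\theta_s)^m\prec1\quad\text{for every }m,
\end{equation}
and the same holds for translates of $\theta_s$. We can therefore restart estimates at intermediate times. The extra powers of $N(\theta_s)$ are absorbed by H\"older's inequality, since all quantities below have moments of every order bounded by powers of $\tau$ and $N(\theta)$.

Our first step is to show that the response is diffusive. Let $p_t=e^{t\Delta}\delta_0$ be the lattice heat kernel. We claim that there is a stiffness $\kappa(T)>0$, independent of $\theta$, such that
\begin{equation}
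\label{HOM}
\sum_y|K_{0y}(\tau,0)-p_{\kappa\tau}(y)|\prec\tau^{-\alpha}.
\end{equation}
For stationary coefficients, estimates of this kind belong to quantitative homogenization \cite{ABM,AD}. Our $J$ is not stationary in space or time, so we give a direct proof.

Put $\delta=\beta^2/8$, $\sigma=\tau^{1-\delta}$, $f=p_\sigma$ and $f_s=K^T(\tau,s)f$. By (\ref{NASH}), $f_0$ is within $O(\tau^{-\delta\beta})$ of $K_{0y}(\tau,0)$ in $\ell^1$. Choose integers $\rho\in[\tau^{\beta/8},\tau^{\beta/4}]$ and $j\in[1,\rho]$, and cut $[0,\tau]$ into blocks at the times $j,j+\rho,j+2\rho,\ldots$. At the beginning $s_k$ of each block, restart (\ref{DYN}) from the flat configuration, keeping the noise. Let $\tilde J$ be the resulting coefficients, and let $\tilde f_s$ be the analog of $f_s$.

The true and restarted phases differ by a propagator applied to $\theta_{s_k}$. Hence $|J-\tilde J|\lesssim(1+s-s_k)^{-\beta}\Lambda\ln\tau$ on bonds within a distance $\tau$ of the origin, where $\Lambda\prec1$ is the largest $N(\theta_s)$ at integer times $s\le\tau$. On more distant bonds $f_s$ is exponentially small. We have
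\begin{equation}
\|f_0-\tilde f_0\|_2^2\lesssim\int_0^\tau\|(J-\tilde J)\nabla f_s\|_2^2\,ds,\qquad
\int_0^\tau\|\nabla f_s\|_2^2\,ds\lesssim\|f\|_2^2\lesssim\sigma^{-1}.
\end{equation}
Now $f_s$ does not depend on $j$, and for $s\ge\rho$ the average of $(1+s-s_k)^{-2\beta}$ over $j$ is $O(\rho^{-2\beta})$. For $s<\rho$, Eq.~(\ref{OP}) gives $\|\nabla f_s\|_2^2\lesssim\tau^{-\beta}/\sigma$. Thus, for some non-random $j$,
\begin{equation}
\label{H1}
\sigma\av{\|f_0-\tilde f_0\|_2^2}\prec\rho^{-2\beta}+\rho\tau^{-\beta}.
\end{equation}

Next write $\tilde f_0=\Pi_1\cdots\Pi_nf$, where the $\Pi_k$ are the transposed propagators of the blocks. They are independent, and their means $\bar\Pi_k$ are convolutions with probability distributions. The terms of
\begin{equation}
\tilde f_0-\av{\tilde f_0}=\sum_k\Pi_1\cdots\Pi_{k-1}(\Pi_k-\bar\Pi_k)\bar f_k,\qquad
\bar f_k=\bar\Pi_{k+1}\cdots\bar\Pi_nf,
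\end{equation}
are martingale differences, and so are orthogonal. Integrating (\ref{LIN}) over a block gives $\Pi_k\bar f_k=\bar f_k+\nabla\cdot I_k$, where $I_k$ is the time-integrated current. The energy inequality, applied to the solution minus $\bar f_k$, gives $\|I_k\|_2\lesssim\rho\|\nabla\bar f_k\|_2\le\rho\|\nabla f\|_2\lesssim\rho/\sigma$. The $k$th term is thus a propagator applied to $\nabla\cdot(I_k-\av{I_k})$. By (\ref{OP}) its norm is $\lesssim(1+s_k)^{-\beta/2}\rho/\sigma$, so that
\begin{equation}
\label{H2}
\sigma\av{\|\tilde f_0-\av{\tilde f_0}\|_2^2}\lesssim\rho^2\tau^{\delta-\beta}.
\end{equation}

The mean $\av{\tilde f_0}$ follows by Fourier transformation. By lattice symmetry, a full block has the symbol $1-\kappa_\rho\rho k^2+O(\rho^2k^4)$. The first bound in (\ref{NASH}) keeps $\kappa_\rho$ away from zero and infinity. The two end blocks have symbols $1+O(\rho k^2)$. The product therefore differs from the transform of $p_{\kappa_\rho\tau}$ by $O(\rho k^2+\rho\tau k^4)$, and
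\begin{equation}
\label{H3}
\sigma\|\av{\tilde f_0}-p_{\sigma+\kappa_\rho\tau}\|_2^2\lesssim(\rho\tau/\sigma^2)^2 .
\end{equation}

The right sides of (\ref{H1}), (\ref{H2}) and (\ref{H3}) are all $O(\tau^{-2\delta})$. Both $f_0$ and the heat kernel are concentrated on $\tau^{1+\epsilon}$ sites, so $\|f_0-p_{\sigma+\kappa_\rho\tau}\|_1\prec\tau^{-\delta/2}$. This proves (\ref{HOM}) with $\kappa_\rho$ in place of $\kappa$. For $\rho\le\rho'\le\rho^2$ we may use both block lengths at $\tau=\rho^{8/\beta}$. Comparing one Fourier mode with $k\sim\tau^{-1/2}$ gives $|\kappa_\rho-\kappa_{\rho'}|\lesssim\rho^{-\alpha}$. Hence $\kappa_\rho$ converges to a limit $\kappa$ at a power-law rate, and (\ref{HOM}) follows. By (\ref{TAME}) it extends to any row and any time interval, with $(1+t-s)^{-\alpha}$ on the right. After reducing $\alpha$ we may again insert a logarithmic weight.

Smoothed phases are consequently close to those of a harmonic model driven by the same noise. For any $\sigma\ge1$,
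\begin{equation}
\label{GAUSS}
(p_\sigma*\theta_t)(x)=(p_{\sigma+\kappa t}*\theta)(x)
+\sqrt{2T}\int_0^t\sum_yp_{\sigma+\kappa(t-s)}(x-y)\,dB_s(y)+O_\prec(\sigma^{-\alpha}).
\end{equation}
To see this, let $D_s=K^T(t,s)p_\sigma(x-\cdot)-p_{\sigma+\kappa(t-s)}(x-\cdot)$. Then $\|D_s\|_1\prec(\sigma+t-s)^{-\alpha}$. For $t-s\ge\sqrt\sigma$ this follows from (\ref{HOM}). For shorter intervals, (\ref{NASH}) shows that both terms are within $O(\sigma^{-1/4})$ of $p_\sigma(x-\cdot)$. Since $\|D_s\|_\infty\lesssim(\sigma+t-s)^{-1}$, we get $\int\av{\|D_s\|_2^2}ds\prec\sigma^{-\alpha}$, which controls the fluctuating part through (\ref{CO}). The mean is found by starting from $\lambda\theta$, differentiating with respect to $\lambda$, and integrating from $0$ to $1$. Its error is an average of $\sum_yD_0(y)\theta(y)\prec\sigma^{-\alpha}$.

We now turn to the local magnetization,
\begin{equation}
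G_\tau(\theta)=\av{e^{iq\theta_\tau(0)}},\qquad
\eta=\frac{T}{2\pi\kappa},\qquad a=\frac{q^2\eta}{4}.
\end{equation}
We expect $G_\tau\sim\tau^{-a}$, while the errors above are only of order $\tau^{-\alpha}$, with $\alpha$ possibly much smaller than $a$. The way around this is to advance from $\tau$ to a slightly larger power of $\tau$, measuring each error relative to the size that $G_\tau$ has already reached.

Let $T>0$, write $\partial_z=\partial/\partial\theta(z)$, and suppose that $G_\tau\prec\tau^{-b}$ for some $b\ge0$. This certainly holds for $b=0$. The process $G_{\tau-s}(\theta_s)$ is a martingale, with increments $\sqrt{2T}\sum_y\partial_yG_{\tau-s}\,dB_s(y)$. The chain rule gives $\partial_zG_\tau=\langle\sum_y\partial_yG_{\tau-s}(\theta_s)K_{yz}(s,0)\rangle$ for every $s$. Averaging over $s$ and using the It\^o isometry, we obtain the Bismut-Elworthy-Li formula \cite{EL}
\begin{equation}
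\partial_zG_\tau=\frac{4}{\tau\sqrt{2T}}\av{G_{\tau/2}(\theta_{\tau/2})\int_{\tau/4}^{\tau/2}\sum_yK_{yz}(s,0)\,dB_s(y)}.
\end{equation}
The integral has bounded variance by (\ref{NASH}), so $\partial_zG_\tau\prec\tau^{-1-b}$. We also have $|\partial_zG_\tau|\le|q|\av{K_{0z}(\tau,0)}$. A weighted geometric mean of the two bounds gives, for every $\epsilon>0$,
\begin{equation}
\label{GRAD}
|\partial_zG_\tau(\theta)|\lesssim\tau^{\epsilon-1-b}N(\theta)^m\,e^{-c_\epsilon|z|/\sqrt\tau}.
\end{equation}

Fix $\nu>0$ with $\nu(a+1)\le\alpha$, and put $M=\tau^\nu$, $\tau'=M\tau$ and $S=\tau'-\tau$. Then $G_{\tau'}(\theta)=\av{G_\tau(\theta_S)}$. We isolate one mode of the noise that rigidly rotates the region on which $G_\tau$ depends. Its profile is logarithmic, as in the equilibrium argument of McBryan and Spencer \cite{MS}. For an arbitrarily small $\delta>0$, let $R=M^\delta\sqrt\tau$, $R'=M^{-\delta}\sqrt{\tau'}$ and
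\begin{equation}
w(z)=\Psi\!\left(\frac{\ln(|z|/R)}{\ln(R'/R)}\right).
\end{equation}
Here $\Psi$ falls smoothly from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$, with $\int\Psi'^2\le1+\delta$. Then $|\Delta w|\lesssim1/\tau$ and $\|\nabla w\|_2^2\le2\pi[1+\delta+o(1)]/\ln(R'/R)$. In the harmonic model, the torque
\begin{equation}
h_s=(\partial_s-\kappa\Delta)\left[\frac sS\,p_{\kappa(S-s)}*w\right]
=\left[\frac1S-\frac{2\kappa s}{S}\Delta\right]p_{\kappa(S-s)}*w,\qquad0\le s\le S,
\end{equation}
produces exactly the rotation $w$ at time $S$. It satisfies $\|h_s\|_\infty\lesssim(\tau+S-s)^{-1}$. Its space-time $L^2$ norm obeys $\|h\|\le S^{-1/2}\|w\|_2+\sqrt{2\kappa}\,\|\nabla w\|_2$, where the first term is only $O(M^{-\delta})$.

Decompose the noise $\sqrt{2T}\,dB$ into $\xi h\,ds$ and an independent remainder. The coefficient $\xi$ is Gaussian, with variance
\begin{equation}
\label{VAR}
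v=2T/\|h\|^2\ge\tfrac12\eta\,[1-O(\delta)]\ln M .
\end{equation}
Also $v\lesssim\ln\tau$, by the Cauchy-Schwarz inequality applied to $1=w(0)=\int(p_{\kappa(S-s)}*h_s)(0)\,ds$. For any functional $F$ of the noise,
\begin{equation}
\label{POIN}
|\av F|\le e^{-q^2v/2}\av{|F|}+\sqrt v\,\av{|\partial_\xi F-iqF|^2}^{1/2}.
\end{equation}
Indeed, if $e^{-iq\xi}F$ is replaced by its average over $\xi$ we get the first term, and the Gaussian Poincar\'e inequality bounds the error by the second.

We apply this to $F=G_\tau(\theta_S)$. From (\ref{HOM}) and the bound on $\|h_s\|_\infty$,
\begin{equation}
\partial_\xi\theta_S(z)=\int_0^S[K(S,s)h_s](z)\,ds=w(z)+O_\prec(\tau^{-\alpha})
\end{equation}
for $|z|\le R$, and the left side is $O(\ln\tau)$ everywhere. Rotational symmetry gives $\sum_z\partial_zG_\tau=iqG_\tau$. Since $w=1$ for $|z|\le R$, and (\ref{GRAD}) makes the other sites negligible,
\begin{equation}
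\partial_\xi F-iqF=\sum_z\partial_zG_\tau(\theta_S)\,[\partial_\xi\theta_S(z)-1]\prec\tau^{-b-\alpha}.
\end{equation}
As $\delta$ is arbitrary and $\tau^{-\alpha}\le M^{-a-1}$, Eqs.~(\ref{VAR}) and (\ref{POIN}) give
\begin{equation}
\label{STEP}
\av F\prec M^{-a}\av{|F|}+\tau^{-b}M^{-a-1}.
\end{equation}
In particular $G_{\tau'}\prec\tau^{-b}M^{-a}$, so $b$ may be replaced by $(b+\nu a)/(1+\nu)$. Starting from $b=0$, a finite number of repetitions brings $b$ as close to $a$ as we wish. Hence $G_\tau\prec\tau^{-a}$, and (\ref{GRAD}) and (\ref{STEP}) hold with $b=a$.

The same step determines the dependence on the initial configuration. Let $\bar\theta=(p_{\kappa\tau'}*\theta)(0)$, and take
\begin{equation}
F=G_\tau(\theta_S)-G_\tau(\theta^0_S+\bar\theta)=G_\tau(\theta_S)-e^{iq\bar\theta}G_\tau(\theta^0_S).
\end{equation}
The bound on $\partial_\xi F-iqF$ holds for each term, so (\ref{STEP}) applies. Interpolating between the initial conditions $0$ and $\theta$, and using (\ref{HOM}), we find $\theta_S-\theta^0_S=p_{\kappa S}*\theta+O_\prec(\tau^{-\alpha})$. At a site $z$ this differs from $\bar\theta$ by $O_\prec(M^{-1/2}[1+|z|/\sqrt\tau])$. Then (\ref{GRAD}) gives $F\prec\tau^{-a}M^{-1/2}$, and (\ref{STEP}) gives $\av F\prec\tau'^{-a}M^{-1/2}$. Renaming $\tau'$ as $\tau$, we have shown that
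\begin{equation}
\label{FACT}
G_\tau(\theta)=G_\tau(0)\,e^{iq(p_{\kappa\tau}*\theta)(0)}+O_\prec(\tau^{-a-\alpha}).
\end{equation}

It remains to find $G_\tau(0)$, which is real by symmetry. For $0\le s\le\tau$ we insert (\ref{FACT}) into $G_{\tau+s}(0)=\av{G_\tau(\theta^0_s)}$ and use (\ref{GAUSS}). The Gaussian term has variance $2T\int_0^sp_{2\kappa(\tau+s')}(0)\,ds'=\frac12\eta\ln(1+s/\tau)+O(1/\tau)$. Therefore
\begin{equation}
(\tau+s)^aG_{\tau+s}(0)=\tau^aG_\tau(0)+O(\tau^{-\alpha}).
\end{equation}
These errors are summable over successive doublings of $\tau$, so $(2\kappa\tau)^aG_\tau(0)$ has a real limit $Z$. This proves our first main result. For every $T$, $q$ and $\theta$,
\begin{equation}
\label{ONE}
G_\tau(\theta)=Z\,(2\kappa\tau)^{-a}\,e^{iq(p_{\kappa\tau}*\theta)(0)}+O_\prec(\tau^{-a-\alpha}).
\end{equation}
At $T=0$, Eqs.~(\ref{GRAD}) and (\ref{ONE}) follow directly from (\ref{NASH}) and (\ref{HOM}), with $\kappa=V''(0)$, $a=0$ and $Z=1$.

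We can now treat the quench. The system is in equilibrium at $T_i$ for $t\le0$, and evolves at $T_f$ for $t>0$. [The potential may change at $t=0$ as well.] We calculate
\begin{equation}
C(r,t,t')=\av{e^{iq[\theta_t(x)-\theta_{t'}(0)]}},\qquad r=|x|,
\end{equation}
in the scaling limit $\ell\to\infty$, with $t/\ell^2$, $t'/\ell^2$ and $x/\ell$ fixed up to lattice rounding. We take $t>0$ and $t\ge t'\ge0$, and require the two rescaled space-time points to be distinct. Primed parameters refer to the earlier spin: $(T',\kappa',a',Z')$ take their initial values if $t'=0$, and their final values otherwise. If $t>t'$ we assume
\begin{equation}
\label{COND}
a'<1,\qquad\text{that is,}\quad q^2\eta'<4 .
\end{equation}
This includes the whole range $\eta\le1/4$, for $q=1,2,3$. We start the dynamics at time $-\ell^4$, from equilibrium with the phase at the origin set to zero. The Brascamp-Lieb inequality bounds all moments of $N$ at that time, so our estimates can be averaged over the initial state, with $\ell$ as the large parameter.

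The two spins are nearly independent over the last part of their histories. Let $\sigma=\ell^{2-\delta}$, with $\delta>0$ small. Let $U_s$ and $W_s$ be the averages of $e^{-iq\theta_{t'}(0)}$ and $e^{iq\theta_t(x)}$ given ${\cal F}_s$. Both are martingales and functions of $\theta_s$, so It\^o's formula gives
\begin{equation}
\label{COV}
C-\av{U_{t'-\sigma}W_{t'-\sigma}}=2T'\int_{t'-\sigma}^{t'}\sum_z\av{\partial_zU_s\,\partial_zW_s}ds .
\end{equation}
For $t=t'$ the integrand is smaller than any power of $\ell$, by (\ref{NASH}), because $r\gg\sqrt\sigma$. For $t>t'$, Eq.~(\ref{GRAD}) gives
\begin{equation}
\sum_z|\partial_zU_s|\prec(1+t'-s)^{-a'},\qquad\sup_z|\partial_zW_s|\prec\ell^{-2-2a_f}.
\end{equation}
[When $t'=0$, the second bound is carried back from time $0$ to $s<0$ by the chain rule, since the columns of $K$ sum to one.] By (\ref{COND}), the right side of (\ref{COV}) is then $O_\prec(\ell^{-2a_f-2a'-\delta(1-a')})$.

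By the martingale property we may replace $W_{t'-\sigma}$ by $W_{t-\sigma}$ on the left of (\ref{COV}). Each factor is now a local magnetization that has evolved for a time $\sigma$ at a single temperature. Writing $u_0=\kappa_f\sigma$ and $u_0'=\kappa'\sigma$, Eq.~(\ref{ONE}) gives
\begin{eqnarray}
\av{U_{t'-\sigma}W_{t-\sigma}}&=&Z_fZ'(2u_0)^{-a_f}(2u_0')^{-a'}\av{e^{iqX}}+O_\prec(\sigma^{-a_f-a'-\alpha}),\label{RED}\\
X&=&(p_{u_0}*\theta_{t-\sigma})(x)-(p_{u_0'}*\theta_{t'-\sigma})(0).\nonumber
\end{eqnarray}
We apply (\ref{GAUSS}) to $X$, first after the quench and then before it. The two contributions of the configuration at time $-\ell^4$ cancel to within $O_\prec(1/\ell)$. Up to $O_\prec(\sigma^{-\alpha})$, then, $X$ is a centered Gaussian variable $X_G$, whose noise integrals may be extended to $-\infty$. The errors in (\ref{RED}) total $O_\prec(\ell^{-2a_f-2a'}\,\ell^{\delta(a_f+a')}\sigma^{-\alpha})$. For small enough $\delta$ this is of higher order than $\ell^{-2a_f-2a'}$.

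The variance of $X_G$ is a harmonic calculation, as in Ref.~\cite{RB}. We use
\begin{equation}
\int\frac{d^2k}{2\pi k^2}\left[e^{-u_1k^2}-\cos(k\cdot x)\,e^{-uk^2}\right]=\frac{g(r,u)-\ln u_1}{2},\qquad
g(r,u)=\gamma+\ln\frac{r^2}{4}+\text{E}_1\!\left(\frac{r^2}{4u}\right),
\end{equation}
where $\gamma$ is Euler's constant and $\text{E}_1$ is the exponential integral. Note that $g(0,u)=\ln u$ and $g(r,0)=\gamma+\ln(r^2/4)$. With $u=\kappa_ft$ and $u'=\kappa_ft'$, and up to lattice corrections of order $1/\sigma$,
\begin{equation}
\label{XG}
\av{X_G^2}=\begin{cases}
\eta_f[g(r,u-u'+2u_0)-\ln2u_0]+(\eta_i-\eta_f)[g(r,u+u')-\frac12\ln4uu'],&t'>0,\\[2pt]
\frac12\eta_f\ln(u/u_0)+\eta_i[g(r,u+2u_0')-\frac12\ln4uu_0'],&t'=0.
\end{cases}
\end{equation}
The cutoffs $u_0$ and $u_0'$ can be dropped from the arguments of $g$, with error $O(\ell^{-\delta})$. The remaining dependence on them cancels against the prefactors in (\ref{RED}). We arrive at our second main result. For $t'>0$,
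\begin{equation}
\label{AGE}
C(r,t,t')=\left[Z_f^2+O(\ell^{-\alpha})\right]e^{-2a_fg(r,u-u')}
\left[\frac{e^{g(r,u+u')}}{2\sqrt{uu'}}\right]^{-2(a_i-a_f)},
\end{equation}
while the correlation with the initial state is
\begin{equation}
\label{INIT}
C(r,t,0)=\left[Z_iZ_f+O(\ell^{-\alpha})\right](2u)^{a_i-a_f}\,e^{-2a_ig(r,u)} .
\end{equation}

Setting $T_i=T_f$ and $t=t'$ in (\ref{AGE}) gives the equilibrium correlation, with no restriction on $q^2\eta$:
\begin{equation}
\label{EQ}
C_{EQ}(r)=\left[Z^2+O(r^{-\alpha})\right]\left(e^\gamma r^2/4\right)^{-q^2\eta/2}.
\end{equation}
Thus $\kappa$ and $Z^2$, which were defined by the dynamics, are equilibrium properties. The amplitude vanishes only if the equilibrium correlation itself decays faster than $r^{-q^2\eta}$. We exclude this in two cases.

First, $Z\to1$ as $T\to0$, for every potential. The constants in (\ref{ONE}) depend only on $c_\pm$, $T$, the Lipschitz constant of $V''$, and an upper bound on $|q|$. Measuring $\theta$ in units of $\sqrt T$ sets the temperature to one and replaces $q$ by $q\sqrt T$. It leaves $c_\pm$ unchanged and, for $T\le1$, does not increase the Lipschitz constant. So $Z=(2\kappa\tau)^aG_\tau(0)+O(\tau^{-\alpha})$ uniformly in $T\le 1$, and at fixed $\tau$ the first term tends to one. The same uniformity shows that $Z$ is continuous in $q$, with $Z=1$ at $q=0$.

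Second, $Z>0$ for all $T$ and $q$ if $V(\sqrt s)$ has a completely monotone derivative in $s$. Such potentials soften at large angles. An example is $V(\theta)=(\theta^2+\sqrt{1+\theta^2}-1)/3$, which agrees with $1-\cos\theta$ through fourth order. By Bernstein's theorem $e^{-V/T}$ is then a mixture of centered Gaussians, a representation used in Ref.~\cite{BS}. Let $Y=\theta(x)-\theta(0)$. In a periodic box, condition on the Gaussian chosen on each bond and apply Jensen's inequality. Passing to infinite volume, we get
\begin{equation}
C_{EQ}(r)\ge e^{-q^2\av{Y^2}/2}.
\end{equation}
Smoothing both phases with $p_\sigma$, where $\sigma=r^\delta$, changes $Y$ by a variable of variance $O(\delta\ln r)$, by the Brascamp-Lieb inequality. The smoothed difference has variance $\eta(2-\delta)\ln r+O(1)$, by (\ref{GAUSS}). Since $\delta$ is arbitrary, $\av{Y^2}=[2\eta+o(1)]\ln r$. Hence $C_{EQ}\ge r^{-q^2\eta-o(1)}$, which by (\ref{EQ}) rules out $Z=0$. Positivity follows by continuity in $q$.

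The spin autocorrelation is the case $r=0$, $q=1$ of (\ref{INIT}). For $\eta_i<4$ and any $T_f$,
\begin{equation}
\label{AUTO}
A(t)=\left[Z_iZ_f+O(t^{-\alpha})\right]2^{(\eta_i-\eta_f)/4}\,(\kappa_ft)^{-(\eta_i+\eta_f)/4}.
\end{equation}
When the amplitudes are positive, $\bar\lambda=(\eta_i+\eta_f)/2$ exactly, and there is no logarithmic factor. Eliminating the amplitudes with (\ref{EQ}), we find
\begin{equation}
\label{LAW}
A(t)=2^{(\eta_i-\eta_f)/4}\sqrt{C_i(L)\,C_f(L)}\,\left[1+O(t^{-\alpha})\right],\qquad L^2=4e^{-\gamma}\kappa_ft .
\end{equation}
The amplitudes also cancel if we compare a quench with its reverse, provided that both exponents are below $4$:
\begin{equation}
\label{REV}
\lim_{t\to\infty}\frac{A_{i\to f}(t)}{A_{f\to i}(t)}=2^{(\eta_i-\eta_f)/2}\left(\frac{\kappa_i}{\kappa_f}\right)^{(\eta_i+\eta_f)/4}.
\end{equation}

The scaling functions in (\ref{AGE}) and (\ref{INIT}) are those of Rutenberg and Bray \cite{RB}, and in the harmonic model (\ref{LAW}) and (\ref{REV}) follow from their formulas. What we have added is a proof that these forms survive the interaction, together with the amplitudes and a power-law bound on the corrections. For convex potentials, Naddaf and Spencer \cite{NS} and Giacomin, Olla and Spohn \cite{GOS} proved that smoothed phases are asymptotically Gaussian in equilibrium. Armstrong and Dario \cite{AD} obtained rates for the hydrodynamic limit by treating (\ref{DYN}) as a homogenization problem, a viewpoint that we share. Work on exponentials of the phase at single sites has concerned equal times in equilibrium. Conlon and Spencer \cite{CS} treated real exponents, for $c_+<2c_-$. Wu \cite{Wu} used a multiscale argument to find the characteristic function when $q$ tends to zero with the system size, with upper bounds at fixed $q$, and indicated an extension of the asymptotics to small fixed $q$. Exact power laws have recently been reported for the Villain and XY models at low temperature, with vortices included \cite{PW,OAI}. These are also static results. We know of no earlier proof of the quench exponent, or of the scaling functions, for a non-Gaussian model.

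The quench need not be instantaneous. Suppose that $T(t)$ is any bounded function for $0\le t\le t_M$, with $t_M$ fixed, and equals $T_f$ afterwards. Eq.~(\ref{TAME}) still holds, and the bound on $\partial_zW_s$ passes through this interval as it did through negative times. In evaluating $X$, the interval enters only through phases smoothed over a distance of order $\ell$. By (\ref{DYN}) these change by $O_\prec(1/\ell)$, since $\|\nabla p_u\|_1$ and $\|p_u\|_2$ are $O(1/\ell)$. Eqs.~(\ref{AGE}) to (\ref{REV}) are therefore unchanged. The early history, which was shown in Ref.~\cite{RB} to drop out of the harmonic problem, does not affect the anharmonic amplitudes either.

Convexity is essential to our argument, because it makes the response a probability kernel. The periodic cosine potential is not covered, and we have not proved that bound vortex pairs leave the results intact. We have not optimized $\alpha$, and we do not know whether (\ref{COND}) is needed. For potentials outside the softening class we have not excluded zeros of $Z$ away from low temperature. At such a zero, (\ref{AUTO}) shows that the autocorrelation decays strictly faster than the harmonic law.

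Eq.~(\ref{LAW}) is well suited to tests by simulation. Equilibrium measurements supply $C_i$, $C_f$ and the two exponents, and hence $\kappa_f=T_f/2\pi\eta_f$. They therefore predict both the slope and the intercept of $\ln A$ against $\ln t$.

We have determined the late-time correlations of anharmonic spin waves after a quench between two critical states. The interaction enters the leading behavior only through a stiffness and an amplitude at each temperature. Wherever the amplitudes are positive and (\ref{COND}) holds, correlations scale with $L\sim t^{1/2}$ and $\bar\lambda=(\eta_i+\eta_f)/2$. The autocorrelation is then $2^{(\eta_i-\eta_f)/4}$ times the geometric mean of the initial and final equilibrium correlations at the distance $L$.

\end{document}
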